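\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\X}{\mathbb X}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\tg}{{}^t\mathfrak g}
\newcommand{\tb}{{}^t\mathfrak b}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
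\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SGr}{\mathbb S\mathrm{Gr}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Op}{\mathrm{Op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{On the Gaudin model of arbitrary type and Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Mukhin identified the spectrum of the Gaudin model of type G$_2$ on irreducible modules with self-self-dual spaces of polynomials. For every simple Lie algebra we construct a stratified projective variety with a finite Wronski map which takes the place of their self-self-dual Grassmannian.

We then allow the evaluation points to collide. In types A, D, E we prove that the singular vectors of any local Weyl module form the coregular representation of the Bethe algebra. Thus the eigenvectors are in bijection with the points of a Wronski fiber, for every fiber. In types B, C, F, G the eigenspaces in Weyl modules have unbounded dimension, and we recover the bijection by folding.

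The main step is that the dual of a multiplicity space of an integrable module of the affine Lie algebra is free over the algebra of functions on monodromy-free opers.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a Gaudin model is best understood when it can be read off from a projective variety. In type A this variety is the Grassmannian of spaces of polynomials. Mukhin, Tarasov, and Varchenko \cite{MTV} identified the Bethe algebra with the algebra of functions on an intersection of Schubert cells. They also treated colliding vector representations. There the tensor product becomes a Weyl module and the intersection becomes a scheme-theoretic fiber of the Wronski map. In types B and C \cite{LMV} and in type G$_2$ \cite{LM}, the spectrum on irreducible modules is in bijection with self-dual and with self-self-dual spaces of polynomials, the latter introduced in \cite{BM}. Types D, E, F are singled out in \cite{LM} as requiring new methods.

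For all types, Rybnikov \cite{R} identified the spectrum with monodromy-free opers, and Lu \cite{L} showed that the eigenspaces are one-dimensional. Both theorems concern irreducible modules, so the evaluation points are distinct. Collisions have been studied by rescaling the Hamiltonians, which leads to moduli of stable curves \cite{R,HKRW}, and locally for two points and $\mathfrak{sl}_2$ \cite{FLMM}. We know of no version of the Weyl module theorem of \cite{MTV} outside type A.

In this paper we extend the main theorem of \cite{LM} to all types, and from irreducible modules to Weyl modules. Let $\g$ be a simple Lie algebra and $\cB$ its Bethe algebra. To a dominant weight $\la$ we attach a projective variety $\X_\la$ with a finite Wronski map to a product of projective spaces. Its points are eigenvalues of $\cB$, and it has a stratification in which the closures are governed by tensor product decompositions, see Theorem \ref{thm strata}. For $\g$ of type G$_2$ and $\la=(d-7)\omega_2$ it is the self-self-dual Grassmannian $\SGr_d$, see Proposition \ref{prop G2}. The bijection at distinct points is a translation of \cite{R}. The new part here is the variety, together with its stratification.

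Our main result is Theorem \ref{thm main}. Let $\g$ be simply laced and let $W(T)$ be any local Weyl module of $\g[t]$. Then the singular vectors of a given weight in $W(T)$ form the coregular representation of the image of $\cB$. In particular, every eigenspace is a line, and these lines are in bijection with the fiber of the Wronski map over $T$. There is no condition on the highest weight or on the roots of $T$. In types A and D, and for minuscule and adjoint weights in type E, it follows that $\X_\la$ is Cohen--Macaulay and that the image of $\cB$ is the algebra of functions on the scheme-theoretic fiber, see Corollary \ref{cor CM}.

The restriction on $\g$ is sharp. For every other simple Lie algebra the eigenspaces in Weyl modules have unbounded dimension, see Theorem \ref{thm sharp}. In these types the Wronski fibers are instead in bijection with the eigenlines that are stable under a diagram automorphism in a Weyl module of simply laced type, see Theorem \ref{thm fold}. We do not know whether the Wronski map is flat in these types. We also extend the correspondence between the G$_2$ and type A models to the non-diagonalizable case, as asked in \cite[Section 5.5]{LM}, see Proposition \ref{prop sl7}.

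The proofs for Weyl modules rest on Theorem \ref{thm free}: the dual of a multiplicity space of an integrable module of the affine Lie algebra is free over the algebra of functions on opers with prescribed ramification at infinity. We deduce this from a theorem of Frenkel and Gaitsgory \cite{FG} by a Casimir argument of the kind used in \cite{GL}. At level one in the simply laced case the rank is one, and Weyl modules embed in these integrable modules by \cite{FL}. The rank one statement may be viewed as a critical level counterpart of the coset construction of W-algebras \cite{ACL}. The idea of comparing graded characters and then specializing a global Weyl module comes from \cite{MTV}.

Sections \ref{sec lie} and \ref{sec gaudin} collect the known facts that we use. In Section \ref{sec gr} we define and stratify $\X_\la$ and state the theorems on Weyl modules. Section \ref{sec free} treats integrable modules, and Section \ref{sec proofs} contains the remaining proofs of these theorems. Section \ref{sec fold} deals with the non-simply laced types.

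\section{Lie algebras and their modules}\label{sec lie}

\subsection{Simple Lie algebras}
Let $\g=\n_-\oplus\h\oplus\n_+$ be a complex simple Lie algebra of rank $r$, with exponents $d_1,\dots,d_r$ and dual Coxeter number $h^\vee$. We write $\alpha_i$, $\check\alpha_i$, $\omega_i$, $\check\omega_i$ for the simple roots, simple coroots, fundamental weights, and fundamental coweights, and $e_i,f_i$ for the Chevalley generators. Put $\rho=\sum_i\omega_i$. The invariant form is normalized so that long roots have square length $2$.

Let $\cP^+$ be the set of dominant integral weights and $\cQ$ the root lattice. Put $\la_i=\langle\la,\check\alpha_i\rangle$. We write $\mu\le\la$ if $\la-\mu$ is a sum of positive roots. For $\mu\in\cP^+$, let $V_\mu$ be the irreducible module with highest weight $\mu$, and let $\mu^*$ be the highest weight of its dual. For a locally finite $\g$-module $M$, the space of singular vectors of weight $\mu$ is $(M)^\sing_\mu=\Hom_\g(V_\mu,M)$. This is an exact functor of $M$.

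\subsection{Weyl modules}\label{sec weyl}
For $g\in\g$ put $g(x)=\sum_{m\ge0}(g\otimes t^m)x^{-m-1}$. If $M$ is a $\g[t]$-module and $z\in\C$, then $M(z)$ is its pull-back under $g(x)\mapsto g(x-z)$. A $\g$-module is regarded as a $\g[t]$-module on which $t\g[t]$ acts by zero.

For $\la\in\cP^+$, let $\bA^\la$ be the affine space of tuples $T=(T_1,\dots,T_r)$ of monic polynomials with $\deg T_i=\la_i$. Its coordinate ring $A_\la$ is graded by giving degree one to the roots. Put
\[
\ord_zT=\sum_i(\ord_zT_i)\,\omega_i .
\]
The \emph{local Weyl module} $W(T)$ is the $\g[t]$-module generated by a vector $w$ subject to
\[
\n_+[t]\,w=0,\qquad \check\alpha_i(x)\,w=\frac{T_i'(x)}{T_i(x)}\,w,\qquad f_i^{\la_i+1}w=0 .
\]
For $T^0=(x^{\la_1},\dots,x^{\la_r})$ we get a graded module $W_\la=\bigoplus_mW_\la[m]$. The \emph{global Weyl module} $\bW_\la$ is defined by imposing the second relation only on $\h\subset\h[t]$.

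By \cite{CP,FL,N,CFK}, the module $\bW_\la$ has a graded action of $A_\la$ commuting with $\g[t]$. It is free of finite rank over $A_\la$, and its fiber at $T$ is
\begin{equation}\label{eq factor}
W(T)\cong\bigotimes_{z\in\C}W_{\ord_zT}(z).
\end{equation}

\subsection{Integrable modules}\label{sec int}
Let $\widehat\g=\g[t,t^{-1}]\oplus\C K$ be the affine Lie algebra, see \cite{K}. By an \emph{integrable module} we mean an irreducible integrable highest weight module $L$ of positive level. It is graded by the Sugawara energy, with finite-dimensional components, and $g\otimes t^m$ lowers the energy by $m$. Put $(q)_\infty=\prod_{m\ge1}(1-q^m)$.

If $\g$ is simply laced and $\la\in\cP^+$, let $L$ be the level one module having $\la$ as a weight. Its character is
\begin{equation}\label{eq level one}
\ch L=(q)_\infty^{-r}\sum_{\nu\in\la+\cQ}e^\nu q^{(\nu,\nu)/2}.
\end{equation}
If $\g$ is not simply laced, let $L$ be the basic module, and take $\la\in\cP^+$ in the lattice $\cQ_{\rm long}$ spanned by the long roots.

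In both cases the vectors of weight $\la$ and energy $(\la,\la)/2$ form a line. It generates a $\g[t]$-submodule $D_\la\subset L$, the Demazure module. The module $L$ is the union of these submodules. One has $D_\xi\subset D_\la$ whenever $\la-\xi$ is a nonnegative integer combination of the vectors $2\alpha_i/(\alpha_i,\alpha_i)$.

\begin{thm}[{\cite[Theorem A]{FL}, \cite[Theorem A]{N}}]\label{thm FL}
Suppose that $\g$ is simply laced, or that $\la_i=0$ for all short simple roots $\alpha_i$. Then $W_\la\cong D_\la$, and $W_\la[m]$ has energy $(\la,\la)/2-m$. \qed
\end{thm}

In particular, for simply laced $\g$ the composition factors of $W_\la$ are exactly the $V_\xi$ with $\xi\in\cP^+$ and $\xi\le\la$.

\section{Gaudin model}\label{sec gaudin}

\subsection{Opers}\label{sec opers}
Let $\tg$ be the Langlands dual Lie algebra, with Chevalley generators $E_i,\alpha_i,F_i$ and Borel subalgebra $\tb=\h^*\oplus{}^t\n_+$. Include $p_{-1}=\sum_iF_i$ in the standard principal $\mathfrak{sl}_2$-triple. Let $p_1,\dots,p_r$ be a basis of the centralizer of its nilpositive element, with $p_j$ of principal degree $d_j$.

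An \emph{oper} is a class of connections $\pa_x+\sum_i\phi_iF_i+v$, where the $\phi_i$ are nonzero and $v$ takes values in $\tb$, modulo gauge transformations by the Borel subgroup of the adjoint group. We consider opers which are meromorphic on $\bP^1$, and opers on punctured formal discs. Each oper has a unique canonical form
\begin{equation}\label{eq can}
\pa_x+p_{-1}+\sum_{j=1}^rv_j(x)p_j .
\end{equation}
Under M\"obius transformations, $v_j(x)(dx)^{d_j+1}$ transforms as a differential.

Let $\zeta$ be a local coordinate and $\xi\in\cP^+$. The opers with a regular singularity at $\zeta=0$ and with residue prescribed by $\xi$ are the classes of operators
\begin{equation}\label{eq local}
\pa_\zeta+\sum_i\zeta^{\xi_i}F_i+v(\zeta)+\frac\eta\zeta,\qquad v\in\tb[[\zeta]],\quad\eta\in{}^t\n_+ .
\end{equation}
This holds in families, and the subscheme $\Op^\xi$ of monodromy-free opers is given by $\eta=0$, see \cite[Section 2]{FG}. We say that the opers in $\Op^\xi$ have \emph{ramification} $\xi$. For such opers the $j$-th differential has a pole of order at most $d_j+1$, and the coefficients of order $d_j+1$ determine $\xi$. Ramification $0$ means that the oper is regular.

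\subsection{Bethe algebra}
Let $S_j\in\cU(t^{-1}\g[t^{-1}])$ be the Segal--Sugawara vector corresponding to $v_j(0)$ under the Feigin--Frenkel isomorphism \cite{F2}. It has degree $d_j+1$ in $t^{-1}$. Applying the homomorphism $g\otimes t^{-m-1}\mapsto(-\pa_x)^mg(x)/m!$ to $S_j$, we get a series
\[
B_j(x)=\sum_{m\ge0}B_{jm}\,x^{-d_j-1-m},
\]
where $B_{jm}\in\cU(\g[t])$ has degree $m$. The $B_{jm}$ generate the \emph{Bethe algebra} $\cB$. It is commutative and commutes with $\g$, see \cite{FFR}. We identify a joint eigenvalue of $\cB$ with the oper \eqref{eq can} in which $v_j(x)$ is the eigenvalue of $B_j(x)$.

\begin{thm}[{\cite[Corollaries 3.3, 3.4]{R}}]\label{thm R}
Let $\xi^{(1)},\dots,\xi^{(n)},\mu\in\cP^+$ and let $z_1,\dots,z_n\in\C$ be distinct. The joint eigenvalues of $\cB$ on $(\bigotimes_sV_{\xi^{(s)}}(z_s))^\sing_\mu$ are exactly the opers on $\bP^1$ with ramification $\xi^{(s)}$ at $z_s$, $\mu^*$ at $\infty$, and $0$ elsewhere. If all $z_s$ are real, then $\cB$ is diagonalizable on this space, with simple spectrum. \qed
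\end{thm}

\subsection{The action on singular vectors}\label{sec O}
Put $\bV_\mu=\cU(\g[t])\otimes_{\cU(\g)}V_\mu$. An element $b\in\cB$ defines an endomorphism $u\otimes v\mapsto ub\otimes v$ of $\bV_\mu$. Let $\cO_\mu$ be the graded algebra of these endomorphisms. For a $\g[t]$-module $M$ we have $\Hom_{\g[t]}(\bV_\mu,M)=\Hom_\g(V_\mu,M)$. Hence $\cB$ acts on $(M)^\sing_\mu$ through $\cO_\mu$.

Let $\widehat\g_\infty$ be the affine Lie algebra in the loop variable $t^{-1}$. Then $\bV_\mu$ is the $\widehat\g_\infty$-module of critical level $-h^\vee$ induced from the $\g[t^{-1}]$-module $V_\mu$. The algebra $\cO_\mu$ is the image of the center at the critical level, cf.\ \cite{FFR,FFT}. Indeed, write the central field of $S_j$ on the punctured disc at infinity in the coordinate $x$, and apply it to $V_\mu$. Normal ordering puts the modes $g\otimes t^{-m}$, $m>0$, on the right, where they act by zero. What remains is $(-1)^{d_j+1}B_j(x)$. On opers, these signs exchange the ramifications $\mu$ and $\mu^*$. Thus the results of Frenkel and Gaitsgory take the following form.

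\begin{thm}[{\cite[Theorems 1, 5 and Section 5]{FG}}]\label{thm FG}
The algebra $\cO_\mu$ commutes with $\widehat\g_\infty$, and $\bV_\mu$ is free over it. The series $B_j(x)$ identify $\cO_\mu$ with the algebra of functions on the scheme $\Op^{\mu^*}$ at infinity. Its Hilbert series is
\begin{equation}\label{eq chO}
\ch\cO_\mu=(q)_\infty^{-r}\prod_{\check\alpha>0}\big(1-q^{\langle\mu+\rho,\check\alpha\rangle}\big),
\end{equation}
where the product is over the positive coroots. \qed
\end{thm}

\section{The Grassmannian of $\g$}\label{sec gr}

\subsection{Horizontal curves}
Let $\mathscr G$ be the simply connected group with Lie algebra $\tg$, and let $\mathscr B$ be its Borel subgroup with Lie algebra $\tb$. A morphism $\gamma:\bP^1\to\mathscr G/\mathscr B$ is \emph{horizontal} if its local lifts $g$ to $\mathscr G$ satisfy
\[
g^{-1}g'\in\sum_i\phi_iF_i+\tb,\qquad\phi_i\not\equiv0 .
\]
Using a lift regular at $z$ and a local coordinate at $z$, put $\ram_z\gamma=\sum_i(\ord_z\phi_i)\,\omega_i$. The connection $\pa_x+g^{-1}g'$ defines an oper $\nabla_\gamma$. Both depend only on the $\mathscr G$-orbit $[\gamma]$. The following fact is standard, cf.\ \cite{F1}.

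\begin{lem}\label{lem curve}
The map $[\gamma]\mapsto\nabla_\gamma$ is a bijection from the orbits of horizontal curves to the opers on $\bP^1$ which have some ramification in $\cP^+$ at every point. It preserves ramification.
\end{lem}
\begin{proof}
By definition $\nabla_\gamma$ has ramification $\ram_z\gamma$ at $z$. Conversely, the forms \eqref{eq local} with $\eta=0$ extend an oper to a regular connection on a bundle over $\bP^1$ for the adjoint group, with a Borel reduction. Since $\bP^1$ is simply connected, this bundle has a flat trivialization, unique up to a constant. In it the reduction is a horizontal curve.
\end{proof}

\subsection{The variety $\X_\la$ and the Wronski map}
Let $\bP^\la=\prod_i\bP^{\la_i}$ be the space of tuples $T$ of nonzero polynomials with $\deg T_i\le\la_i$, each taken up to a scalar. Put $\ord_\infty T_i=\la_i-\deg T_i$. Define
\[
\X_\la=\big\{(T,[\gamma])\ \big|\ T\in\bP^\la,\ \ \ram_z\gamma\le\ord_zT\ \text{ for all }z\in\bP^1\big\}.
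\]
The \emph{Wronski map} $\Wr:\X_\la\to\bP^\la$ sends $(T,[\gamma])$ to $T$.

The points of $\X_\la$ can be described by polynomials. Let $U_i$ be the $\tg$-module with highest weight $\check\omega_i$ and highest weight vector $u_i$.

\begin{lem}\label{lem poly}
A horizontal curve satisfies $\ram_z\gamma\le\ord_zT$ for all $z\in\C$ if and only if it has a rational lift $g$ with $\phi_i=T_i$ such that all $y_i=gu_i$ are polynomials in $x$.
\end{lem}
\begin{proof}
Take a lift $g_0$ regular on $\C$, and put $\beta_z=\ord_zT-\ram_z\gamma$. Multiplying $g_0$ on the right by a rational $\mathscr B$-valued function $b$ multiplies $\phi_i$ by $\check\alpha_i(b)$ and $g_0u_i$ by $\check\omega_i(b)$. So we can achieve $\phi_i=T_i$ exactly when all $\beta_z$ lie in $\cQ$. In that case $y_i$ has order $\langle\beta_z,\check\omega_i\rangle$ at $z$.
\end{proof}

These polynomials satisfy $y_i\wedge y_i'=T_i\,g(u_i\wedge F_iu_i)$. This is the invariant form of the Wronskian relations in the reproduction procedure of \cite{MV}. The coordinates of $y_i$ span a space of polynomials which depends only on the point of $\X_\la$.

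We make $\X_\la$ into a variety as follows. Let $\cE$ be the vector bundle on $\bP^\la$ with fiber
\[
\bigoplus_jH^0\big(\bP^1,\ K_{\bP^1}(\operatorname{div}T)^{\otimes(d_j+1)}\big),
\]
where $\operatorname{div}T$ is the sum of the divisors of the $T_i$. A curve in $\X_\la$ is unramified outside $\operatorname{div}T$. Hence the canonical form of $\nabla_\gamma$ embeds $\X_\la$ in $\cE$. Over $\bA^\la$, the fiber coordinates on $\cE$ are the coefficients of the polynomials
\begin{equation}\label{eq P}
P_j=(T_1\cdots T_r)^{d_j+1}v_j,\qquad\deg P_j\le(\la_1+\dots+\la_r-2)(d_j+1).
\end{equation}

\subsection{The stratification}
A \emph{type} is an unordered collection $\Xi=((\la^{(s)},\xi^{(s)}))_{s=1}^n$ of pairs of dominant weights such that
\[
\la^{(s)}\ne0,\qquad\xi^{(s)}\le\la^{(s)},\qquad\sum_s\la^{(s)}=\la .
\]
For distinct $z_1,\dots,z_n\in\bP^1$, let $\Omega_{\Xi,\bm z}\subset\X_\la$ be the set of points with $\ord_{z_s}T=\la^{(s)}$ and $\ram_{z_s}\gamma=\xi^{(s)}$ for all $s$. The \emph{stratum} $\Omega_\Xi$ is the union of these sets over all $\bm z$. Put $V_\Xi=\bigotimes_sV_{\xi^{(s)}}$, and for finite $z_s$ put $V_{\Xi,\bm z}=\bigotimes_sV_{\xi^{(s)}}(z_s)$.

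We write $\Xi'\le\Xi$ if there is a partition of $\{1,\dots,n\}$ into nonempty sets $I_a$ such that the pairs $(\la'^{(a)},\xi'^{(a)})$ of $\Xi'$ satisfy
\[
\la'^{(a)}=\sum_{s\in I_a}\la^{(s)},\qquad\Hom_\g\Big(V_{\xi'^{(a)}},\bigotimes_{s\in I_a}V_{\xi^{(s)}}\Big)\ne0 .
\]
These conditions imply $\xi'^{(a)}\le\la'^{(a)}$, so any such $\Xi'$ is a type.

\begin{thm}\label{thm strata}
Let $\g$ be any simple Lie algebra and $\la\in\cP^+$.
\begin{enumerate}
\item The set $\X_\la$ is closed in $\cE$ and the Wronski map is finite. In particular, $\X_\la$ is a projective variety, possibly reducible.
\item For distinct $z_s\in\C$, the joint eigenvalues of $\cB$ on $(V_{\Xi,\bm z})^\g$ are in bijection with $\Omega_{\Xi,\bm z}$.
\item The stratum $\Omega_\Xi$ is nonempty if and only if $(V_\Xi)^\g\ne0$. It is then locally closed of pure dimension $n$. Moreover,
\[
\X_\la=\bigsqcup_\Xi\Omega_\Xi,\qquad\overline{\Omega}_\Xi=\bigsqcup_{\Xi'\le\Xi}\Omega_{\Xi'} .
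\]
\end{enumerate}
\end{thm}
\begin{proof}
Part (2) is Theorem \ref{thm R} combined with Lemma \ref{lem curve}. The first decomposition in (3) holds by definition. The group $PGL_2$ acts on $\cE$ and preserves the strata, and the translates of $\bA^\la$ cover $\bP^\la$. So we may work over $\bA^\la$. As in \cite{LMV}, we let the evaluation points collide.

Fix $\Xi$. The map $\pi:\C^n\to\bA^\la$ given by $T_i=\prod_s(x-z_s)^{\la_i^{(s)}}$ is finite. Treat the $z_s$ as variables, and let $\g[t]$ act on $V_\Xi\otimes\C[\bm z]$ by $g(x)=\sum_sg^{(s)}/(x-z_s)$. Since $S_j$ has degree $d_j+1$, the series $(T_1\cdots T_r)^{d_j+1}B_j(x)$ acts as a polynomial in $x$. On $M=(V_\Xi)^\g\otimes\C[\bm z]$ we have $B_j(x)=O(x^{-2d_j-2})$, by Theorem \ref{thm FG} with $\mu=0$. So this polynomial obeys the bound in \eqref{eq P}, and $M$ is a module over the ring of functions on $\pi^*\cE$.

Let $Y\subset\pi^*\cE$ be the support of $M$. Since $M$ is free of finite rank over $\C[\bm z]$, the variety $Y$ is finite over $\C^n$, and each of its components maps onto $\C^n$. Hence the part of $Y$ where the $z_s$ are distinct is dense.

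The fiber of $Y$ over any $\bm z$ is the set of joint eigenvalues of $\cB$ on $(V_{\Xi,\bm z})^\g$. For distinct $z_s$ this is $\Omega_{\Xi,\bm z}$. In general, group the factors with equal $z_s$ and decompose each group into irreducible $\g$-modules. By (2), the fiber is the union of the sets $\Omega_{\Xi',\bm z'}$, where $\bm z'$ lists the distinct values of the $z_s$ and $\Xi'\le\Xi$ runs over the types given by this grouping.

The map $Y\to\cE|_{\bA^\la}$ is finite. Therefore its image is the closure of $\Omega_\Xi$, is finite over $\bA^\la$, and equals the union of the $\Omega_{\Xi'}$ with $\Xi'\le\Xi$. It is empty if $M=0$, and has pure dimension $n$ otherwise. Every $\Xi'\le\Xi$ other than $\Xi$ has fewer than $n$ pairs, so $\Omega_\Xi$ is open in its closure. This proves (3). There are finitely many types, so (1) follows.
\end{proof}

\subsection{Type G$_2$}
Let $\g$ be of type G$_2$, with $\alpha_1$ long. The $7$-dimensional representation of $\tg$ turns an oper $\nabla$ into a monic scalar differential operator $\mathcal D_\nabla$ of order $7$. For $\la=(d-7)\omega_2$ the tuple $T$ reduces to a single polynomial.

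\begin{prop}\label{prop G2}
The map $(T,[\gamma])\mapsto T\cdot\Ker\mathcal D_{\nabla_\gamma}$ is an isomorphism of reduced varieties $\X_{(d-7)\omega_2}\to\SGr_d$. It identifies the strata with those of \cite{LM}, and $\Wr$ with the reduced Wronski map.
\end{prop}
\begin{proof}
We have $m\omega_2-\xi=k\alpha_1+(2k+\xi_1)\alpha_2$, where $k=m-2\xi_1-\xi_2$. So $\xi\le m\omega_2$ if and only if $k\ge0$, and our pairs $(m\omega_2,\xi)$ correspond to the labels $(\xi,k)$ of \cite{LM}. By \cite[Theorem 6.6]{LM}, multiplying $\Ker\mathcal D_\nabla$ by $\prod_s(x-z_s)^{2\xi_1^{(s)}+\xi_2^{(s)}}$ gives a bijection from the opers with these ramifications to the corresponding self-self-dual spaces without base points. The remaining factor $\prod_s(x-z_s)^{k_s}$ of $T$ supplies the base points. Hence the map is bijective and preserves strata, and the Wronskian of the image is $T^7$.

It suffices to check regularity over $\bA^\la$. The kernel of $T\mathcal D_\nabla T^{-1}$ on polynomials of degree less than $d$ has constant dimension $7$, so the map is regular. Conversely, $T$ is the monic seventh root of the Wronskian. The $v_j$ are differential polynomials in the coefficients of $\mathcal D_\nabla$, which are computed from $T$ and from Wronskian minors of a basis. So the inverse is regular.
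\end{proof}

Thus Theorem \ref{thm strata} specializes to Theorems 5.8, 5.13, and 5.15 of \cite{LM}.

\subsection{Weyl modules and the Wronski map}
For $\mu\in\cP^+$, let $\X_{\la,\mu}$ be the set of pairs $(T,[\gamma])$ such that
\[
T\in\bA^\la,\qquad\ram_z\gamma\le\ord_zT\ \text{ for }z\in\C,\qquad\ram_\infty\gamma=\mu^* .
\]
This is the analog of a Schubert cell at infinity. It is closed in the part of $\X_{\la+\mu^*}$ lying over $\bA^\la\subset\bP^{\la+\mu^*}$. Hence it is an affine variety, finite over $\bA^\la$. Its coordinate ring is generated by $A_\la$ and the Laurent coefficients of the $v_j$ at infinity. Note that $\X_{\la,0}$ is the open subset $\Wr^{-1}(\bA^\la)$ of $\X_\la$.

Let $R$ be the image of $\cB\otimes A_\la$ in $\End\big((\bW_\la)^\sing_\mu\big)$. Let $R_T$ be the fiber of the $A_\la$-algebra $R$ at $T$.

\begin{thm}\label{thm main}
Let $\g$ be simply laced, and let $\mu\le\la$ be dominant weights.
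\begin{enumerate}
\item The algebra $R$ is free over $A_\la$, and $(\bW_\la)^\sing_\mu\cong\Hom_{A_\la}(R,A_\la)$ as $R$-modules. For every $T\in\bA^\la$, the image of $\cB$ in $\End\big((W(T))^\sing_\mu\big)$ is $R_T$, and $(W(T))^\sing_\mu$ is the coregular representation $R_T^*$.
\item For every $T\in\bA^\la$, each joint eigenspace of $\cB$ in $(W(T))^\sing_\mu$ is a line. Taking eigenvalues gives a bijection from these lines to the fiber of $\X_{\la,\mu}$ over $T$.
\item The quotient of $R$ by its nilradical is $\C[\X_{\la,\mu}]$. If $W_{\omega_i}$ is a multiplicity-free $\g$-module for all $i$ with $\la_i>0$, then $R=\C[\X_{\la,\mu}]$.
\end{enumerate}
\end{thm}

Theorem \ref{thm main} is proved in Section \ref{sec proof main}. The condition in (3) holds for all $i$ in types A and D. In type E it holds when $\omega_i$ is minuscule or is the highest root, see \cite{C}.

\begin{cor}\label{cor CM}
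Assume the condition in Theorem \ref{thm main}(3).
\begin{enumerate}
\item For every $T$, the image of $\cB$ in $\End\big((W(T))^\sing_\mu\big)$ is the algebra of functions on the scheme-theoretic fiber of $\X_{\la,\mu}$ over $T$. For $T=T^0$ its Hilbert series is
\[
\sum_m\dim(W_\la[m])^\sing_\mu\;q^{((\la,\la)-(\mu,\mu))/2-m}.
\]
\item If $\la\in\cQ$, then $\X_\la$ is Cohen--Macaulay, and the Wronski map is flat of degree $\dim\big(\bigotimes_iW_{\omega_i}^{\otimes\la_i}\big)^\g$.
\end{enumerate}
\end{cor}

The next theorem shows that the assumption on $\g$ cannot be weakened. It is proved in Section \ref{sec proof sharp}.

\begin{thm}\label{thm sharp}
If $\g$ is not simply laced, then the dimensions of the joint eigenspaces of $\cB$ in the spaces $(W_\la)^\sing_\mu$ are unbounded as $\la$ and $\mu$ vary.
\end{thm}

\section{The Bethe algebra and integrable modules}\label{sec free}

The algebra $\cO_\mu$ acts on $(L)^\sing_\mu$ by lowering the energy. It therefore acts on the graded dual by raising the degree.

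\begin{thm}\label{thm free}
Let $\g$ be any simple Lie algebra, $L$ an integrable module, and $\mu\in\cP^+$. Then the graded dual of $(L)^\sing_\mu$ is a free graded $\cO_\mu$-module.
\end{thm}
\begin{proof}
Let $k>0$ be the level of $L$, and let $L^*$ be its graded dual. Dualizing changes the sign of the level, and so does replacing $t$ by $t^{-1}$. Hence $L^*$ is a $\widehat\g_\infty$-module of level $k$, and
\[
N=\bV_\mu\otimes L^*
\]
is a $\widehat\g_\infty$-module of level $k-h^\vee$. It is graded, with finite-dimensional components and degrees bounded below. The element $g\otimes t^m$ raises the degree by $m$. Let $\cO_\mu$ act on the first factor. By Theorem \ref{thm FG}, this action is free and commutes with $\widehat\g_\infty$.

Since $\bV_\mu$ is induced from $\g$ to $\g[t]$, we have $N/\g[t]N=(V_\mu\otimes L^*)_\g$. This is the graded dual of $\Hom_{\g[t]}(\bV_\mu,L)=(L)^\sing_\mu$. The algebra $\cO_\mu$ acts on the latter space by precomposition, which is the action of $\cB$. So we have to prove that $N/\g[t]N$ is free. We show that it is a direct summand of $N$.

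Let $(X_a)$ be an orthonormal basis of $\g$. Consider the Sugawara operator
\[
\cC=\sum_aX_a^2+2\sum_{m>0}\sum_a(X_a\otimes t^m)(X_a\otimes t^{-m})
\]
on $N$. It preserves the degree and commutes with $\cO_\mu$. Since the level of $N$ is $k-h^\vee$, we have
\begin{equation}\label{eq sug}
[\cC,\,g\otimes t^m]=2km\,g\otimes t^m,\qquad m\in\mathbb Z,
\end{equation}
see \cite[Section 12.8]{K}.

All eigenvalues of $\cC$ are real and nonnegative. Indeed, take a homogeneous eigenvector with eigenvalue $c$. Applying suitable homogeneous elements of $t^{-1}\g[t^{-1}]$, we reach a nonzero vector killed by $t^{-1}\g[t^{-1}]$. By \eqref{eq sug} it is an eigenvector with eigenvalue $c-2km$ for some $m\ge0$. On this vector $\cC$ acts as the Casimir element $\sum_aX_a^2$ of $\g$, whose eigenvalues on finite-dimensional modules are nonnegative. Hence $c\ge0$.

Write $N=N^0\oplus N^+$, where $N^0$ is the generalized kernel of $\cC$ and $N^+$ is the sum of the other generalized eigenspaces. Both summands are graded and stable under $\cO_\mu$ and $\g$. We claim that $\g[t]N=N^+$.

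There are no negative eigenvalues, so \eqref{eq sug} shows that $t^{-1}\g[t^{-1}]$ kills $N^0$. Thus the Casimir element of $\g$ is locally nilpotent on $N^0$, which forces $\g N^0=0$. Hence $\g N\subset N^+$. Also $t\g[t]N\subset N^+$, again by \eqref{eq sug}. Conversely, $\cC$ is invertible on $N^+$, and $\cC N\subset\g[t]N$ by the formula for $\cC$. This proves the claim.

Therefore $N/\g[t]N\cong N^0$ is a graded projective $\cO_\mu$-module with degrees bounded below. The algebra $\cO_\mu$ is nonnegatively graded with $\C$ in degree zero, so this module is free.
\end{proof}

\begin{cor}\label{cor rank one}
Let $\g$ be simply laced, let $L$ be the level one module \eqref{eq level one}, and let $\mu\in\la+\cQ$ be dominant. Then the graded dual of $(L)^\sing_\mu$ is free of rank one over $\cO_\mu$, with a generator of degree $(\mu,\mu)/2$.
\end{cor}
\begin{proof}
For $\nu=w(\mu+\rho)-\rho$, with $w$ in the Weyl group, we have
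\[
(\nu,\nu)/2=(\mu,\mu)/2+(\mu+\rho,\,\rho-w^{-1}\rho).
\]
By \eqref{eq level one} and the Weyl character and denominator formulas,
\[
\ch(L)^\sing_\mu=\frac{q^{(\mu,\mu)/2}}{(q)_\infty^r}\sum_w(-1)^{\ell(w)}q^{(\mu+\rho,\,\rho-w^{-1}\rho)}
=\frac{q^{(\mu,\mu)/2}}{(q)_\infty^r}\prod_{\alpha>0}\big(1-q^{(\mu+\rho,\alpha)}\big).
\]
This equals $q^{(\mu,\mu)/2}\ch\cO_\mu$ by \eqref{eq chO}. Now apply Theorem \ref{thm free}.
\end{proof}

\section{Proofs of Theorems \ref{thm main} and \ref{thm sharp}}\label{sec proofs}

\subsection{Proof of Theorem \ref{thm main}}\label{sec proof main}
(1) Put $M=(\bW_\la)^\sing_\mu$. It is a graded direct summand of the $A_\la$-module $\bW_\la$. Hence it is free, and its fiber at $T$ is $(W(T))^\sing_\mu$. The dual $M^\vee=\Hom_{A_\la}(M,A_\la)$ is a graded module over $\cB\otimes A_\la$.

The fiber of $M^\vee$ at $T^0$ is the dual of $(W_\la)^\sing_\mu$. By Theorem \ref{thm FL}, the space $(W_\la)^\sing_\mu$ is a $\cB$-submodule of $(L)^\sing_\mu$. By Corollary \ref{cor rank one}, its dual is generated over $\cB$ by one homogeneous vector. Lift this vector to a homogeneous element of $M^\vee$. By the graded Nakayama lemma, the lift generates $M^\vee$ over $\cB\otimes A_\la$.

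The modules $M$ and $M^\vee$ have the same annihilator, so $M^\vee\cong R$. Thus $R$ is free over $A_\la$ and $M\cong\Hom_{A_\la}(R,A_\la)$. Passing to the fiber at $T$ gives $(W(T))^\sing_\mu\cong R_T^*$. The map $\cB\to R_T$ is onto and $R_T^*$ is a faithful $R_T$-module, so the image of $\cB$ is $R_T$.

(2) For a character $\chi$ of $R_T$, the $\chi$-eigenspace in $R_T^*$ is $(R_T/\Ker\chi)^*$, which is a line. It remains to find the eigenvalues. By \eqref{eq factor} and the remark after Theorem \ref{thm FL}, the composition factors of $W(T)$ are exactly the modules $\bigotimes_zV_{\xi_z}(z)$ with dominant $\xi_z\le\ord_zT$. The set of eigenvalues on $(W(T))^\sing_\mu$ is the union of the sets of eigenvalues coming from these factors. By Theorem \ref{thm R} and Lemma \ref{lem curve}, it is the fiber of $\X_{\la,\mu}$ over $T$.

(3) The algebra $R$ is finitely generated, and by (2) its maximal ideals are the points of $\X_{\la,\mu}$. So its reduced quotient is the algebra of functions on this set generated by $A_\la$ and the coefficients of the $v_j$. This is $\C[\X_{\la,\mu}]$.

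Now assume the multiplicity-free condition. Choose $T$ such that $T_1\cdots T_r$ has simple real roots. By \eqref{eq factor}, the composition factors of $W(T)$ are pairwise non-isomorphic. By Theorem \ref{thm R}, each factor contributes a simple spectrum. Different factors contribute different eigenvalues, because an oper determines its ramification. Hence $R_T$ has $\dim R_T$ distinct characters and is reduced.

It follows that the discriminant of the free $A_\la$-algebra $R$ is nonzero. So $R$ becomes reduced over the fraction field of $A_\la$. Being free, $R$ embeds in this localization, and is therefore reduced. \qed

\begin{proof}[Proof of Corollary \ref{cor CM}]
The first statement of (1) follows from parts (1) and (3) of the theorem. For the Hilbert series, note that $R_{T^0}$ is the dual of $(W_\la)^\sing_\mu$, with generator at energy $(\mu,\mu)/2$, and use Theorem \ref{thm FL}.

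For (2), the variety $\X_{\la,0}$ is finite and flat over the smooth variety $\bA^\la$, hence Cohen--Macaulay. Its $PGL_2$-translates cover $\X_\la$. The degree is $\dim(W(T))^\g$, which is computed from \eqref{eq factor} at a generic $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm sharp}}\label{sec proof sharp}
Let $L$ be the basic module and $L_\nu$ its weight spaces. We use the following facts from \cite[Chapter 12]{K}. Vectors in $L_\nu$ have energy at least $(\nu,\nu)/2$. For $\mu\in\cQ_{\rm long}$, a translation in the affine Weyl group gives $\ch L_\mu=q^{(\mu,\mu)/2}\ch L_0$. Finally, $L_0$ is the tensor product of the Fock module of the Heisenberg subalgebra and a nonzero graded space $Z$. The coset Virasoro algebra acts on $Z$ with central charge
\[
\frac{\dim\g}{h^\vee+1}-r=\frac{r(h-h^\vee)}{h^\vee+1},
\]
where $h$ is the Coxeter number.

Since $\g$ is not simply laced, $h>h^\vee$. The central charge is therefore nonzero, and $Z$ is infinite-dimensional. Thus
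\[
\ch L_0=(q)_\infty^{-r}\sum_{m\ge0}c_mq^m,\qquad c_m\ge0,\qquad\sum_mc_m=\infty .
\]

Fix $n\ge1$, and choose $\mu\in\cQ_{\rm long}$ with $(\mu,\alpha_i)\ge n$ for all $i$. Then $(\mu+\alpha_i,\mu+\alpha_i)/2>(\mu,\mu)/2+n$. So every vector in $L_\mu$ of energy at most $(\mu,\mu)/2+n$ is singular. By \eqref{eq chO} we also have $\ch\cO_\mu\equiv(q)_\infty^{-r}$ modulo $q^{n+1}$. Hence, for $m\le n$, a homogeneous basis of the free module in Theorem \ref{thm free} has $c_m$ elements of degree $(\mu,\mu)/2+m$.

Dually, the elements of positive degree in $\cO_\mu$ kill a subspace of $(L)^\sing_\mu$ of dimension $c_0+\dots+c_n$. This subspace lies in a single joint eigenspace of $\cB$.

Let $\alpha_i$ be a long simple root. All coordinates of $\omega_i$ in the basis of simple roots are positive. So the modules $D_{m\omega_i}$ with $m\omega_i\in\cQ_{\rm long}$ exhaust $L$, and our subspace lies in one of them. By Theorem \ref{thm FL}, that module is the Weyl module $W_{m\omega_i}$. As $n$ is arbitrary, the theorem follows. \qed

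\section{The non-simply laced types}\label{sec fold}

\subsection{Folding}
Let $(\g,\tilde\g)$ be one of the pairs
\[
(\mathrm B_r,\mathrm A_{2r-1}),\qquad(\mathrm C_r,\mathrm D_{r+1}),\qquad(\mathrm F_4,\mathrm E_6),\qquad(\mathrm G_2,\mathrm D_4).
\]
Then $\tg=({}^t\tilde\g)^\sigma$ for a diagram automorphism $\sigma$. The nodes $i$ of $\g$ are the $\sigma$-orbits of the nodes $a$ of $\tilde\g$, and
\[
F_i=\sum_{a\in i}\tilde F_a,\qquad\omega_i=\sum_{a\in i}\tilde\omega_a,\qquad\alpha_i=\sum_{a\in i}\tilde\alpha_a .
\]
So the dominant weights of $\g$ are the $\sigma$-fixed dominant weights of $\tilde\g$, with the same partial order. For $T\in\bA^\la$, put $\tilde T_a=T_i$ for $a\in i$. Then $\sigma$ acts on the $\tilde\g[t]$-module $W(\tilde T)$, fixing its generator. Folding of Gaudin spectra at distinct points appears in \cite[Appendix A]{LMV} and \cite[Section 9]{FHR}. Theorem \ref{thm main} extends it to all fibers.

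\begin{thm}\label{thm fold}
Let $\mu\le\la$ be dominant weights of $\g$. For every $T\in\bA^\la$, the fiber of $\X_{\la,\mu}$ over $T$ is in bijection with the $\sigma$-stable joint eigenlines of the Bethe algebra of $\tilde\g$ in $(W(\tilde T))^\sing_\mu$.
\end{thm}
\begin{proof}
The two dual Lie algebras have the same principal $\mathfrak{sl}_2$-triple. Comparing canonical forms, we see that the $\tg$-opers are the $\sigma$-fixed ${}^t\tilde\g$-opers.

A horizontal curve in $\mathscr G/\mathscr B$ is horizontal in the flag variety of ${}^t\tilde\g$, with the same ramification. Conversely, let $\tilde\gamma$ be a horizontal curve for ${}^t\tilde\g$ whose oper is $\sigma$-fixed. Solving the connection on a small disc shows that a translate of $\tilde\gamma$ maps this disc into the closed subvariety $\mathscr G/\mathscr B$. It then maps all of $\bP^1$ there. Hence the fiber over $T$ is the $\sigma$-fixed part of the fiber over $\tilde T$.

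The Feigin--Frenkel isomorphism commutes with $\sigma$, since it is characterized by the Harish-Chandra projection and the Miura transformation \cite[Chapter 8]{F2}. So the bijection in Theorem \ref{thm main}(2) for $\tilde\g$ is $\sigma$-equivariant, and it matches fixed points with stable lines.
\end{proof}

\begin{eg}
By Proposition \ref{prop G2} and the proof above, $\SGr_d$ is the set of fixed points of triality on the variety $\X_{(d-7)\theta}$ of type D$_4$, where $\theta$ is the highest root. The latter variety is Cohen--Macaulay, and $W_\theta=\tilde\g\oplus\C$ as a $\tilde\g$-module.

Take $d=11$. The spaces of invariants in $\tilde\g^{\otimes k}$, $k=0,\dots,4$, have dimensions $1,0,1,1,7$. So the Wronski map has degree $1+6+4+7=18$. For the $7$-dimensional module of G$_2$ the dimensions are $1,0,1,1,4$. Thus a generic fiber consists of $15$ self-self-dual spaces and one triality orbit of size $3$.
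\end{eg}

\subsection{Type G$_2$ and type A$_6$}
Let $\g$ be of type G$_2$ and let $\g'=\mathfrak{sl}_7$. We mark the objects attached to $\g'$ by primes. Embed $\tg$ in ${}^t\g'$ so that
\[
F_1=F'_1+F'_3+F'_4+F'_6,\qquad F_2=F'_2+F'_5 .
\]
A weight $\xi$ of $\g$ gives the weight $\xi'=(\xi_1,\xi_2,\xi_1,\xi_1,\xi_2,\xi_1)$ of $\g'$. Choose $p'_j$ of degree $j$, with $p'_1=p_1$ and $p'_5=p_2$. Let $I\subset\cB'$ be the ideal generated by the coefficients of $B'_j(x)$ for $j=2,3,4,6$. The next statement combines \cite{R} and \cite{L}, and does not assume diagonalizability.

\begin{prop}\label{prop sl7}
For any dominant $\xi^{(s)}$ and distinct $z_s\in\C$, there is an isomorphism
\[
\Big(\bigotimes_sV_{\xi^{(s)}}(z_s)\Big)^\sing\cong\Big\{v\in\Big(\bigotimes_sV_{\xi'^{(s)}}(z_s)\Big)^\sing\ \Big|\ Iv=0\Big\}
\]
which takes $B_1(x),B_2(x)$ to $B'_1(x),B'_5(x)$. In particular, an eigenvector of $\cB'$ in this tensor product corresponds to a self-self-dual space if and only if it is killed by $I$.
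\end{prop}
\begin{proof}
Let $S$ be the algebra of functions on the scheme of $\tg$-opers on $\bP^1$ which lie in $\Op^{\xi^{(s)}}$ at each $z_s$, have a regular singularity at $\infty$, and are regular elsewhere. Define $S'$ in the same way for $\g'$. By \cite[Theorem 3.2]{R} and the main theorem of \cite{L}, the two spaces of singular vectors are the coregular representations $S^*$ and $S'^*$.

The ideal $I$ cuts out the $\tg$-opers among the ${}^t\g'$-opers. Under this inclusion of canonical forms, the conditions on poles and residues agree. A representative \eqref{eq local} of a family of $\tg$-opers is also such a representative for ${}^t\g'$, with the same $\eta$. So the no-monodromy equations agree as well, and $S=S'/IS'$. Dualizing gives the isomorphism. The last statement follows from Proposition \ref{prop G2}.
\end{proof}

\end{document}
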